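\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\def \W {\mathcal{W}}
\def \N {\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{Noncollapsing and entropy on ancient Ricci flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Zhang \cite{MZ21} proved that noncollapsing is equivalent to bounded entropy for ancient Ricci flows that satisfy $|{\Rm}|\le \Lambda R$ and Perelman's gradient bound for the reduced distance. We give a short proof of this theorem, with explicit dependence of the constants. The key point is that one fixed reduced distance has mean at most $\frac n2+o(1)$ with respect to every conjugate heat kernel. No asymptotic shrinker, Gaussian estimate, or comparison of entropies at different base points is needed.
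\end{abstract}

\section{Introduction}

Perelman \cite{Per02} gave two ways of saying that a Ricci flow does not collapse: a lower bound for the volume of balls with controlled curvature, and a lower bound for the entropy. In Section 11 of that paper he asserted, without proof, that the two agree on ancient solutions with bounded nonnegative curvature operator. The assertion was proved by Y.~Zhang \cite{Z1,Z2}. Ma and Zhang \cite{MZ21} then showed that only two consequences of the curvature condition are needed. The purpose of this paper is to give a direct proof of their theorem.

We first fix the notation. Throughout, $(M^n,g(t))_{t\in(-\infty,0]}$ is a Ricci flow on a connected manifold, with complete time slices and with bounded curvature on each compact time interval. By the maximum principle, such a flow has $R\ge0$. We write $B_t(x,r)$, $\dist_t$, $\Vol_t$, and $dg_t$ for the balls, distance, volume, and measure of $g(t)$. The symbol $C(n)$ denotes a positive dimensional constant, which may change between occurrences.

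Let $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+R$, and let $K(x,t\,|\,y,s)$, $s<t$, be the heat kernel of the flow \cite[Part III]{RFTA}. It is smooth and positive, it is the fundamental solution of $\Box$ in $(x,t)$ and of $\Box^*$ in $(y,s)$, and
\[
d\nu_{x,t;s}:=K(x,t\,|\,\cdot,s)\,dg_s
\]
is a probability measure.

\begin{Definition}
Let $\tau=t-s>0$ and write $K(x,t\,|\,\cdot,s)=(4\pi\tau)^{-\frac n2}e^{-f}$. \emph{Perelman's entropy} and the \emph{Nash entropy} based at $(x,t)$ are
\[
\W_{(x,t)}(\tau)=\int_M\Big(\tau\big(|\nabla f|^2+R\big)+f-n\Big)d\nu_{x,t;s},
\qquad
\N_{(x,t)}(\tau)=\int_M f\,d\nu_{x,t;s}-\frac n2.
\]
The \emph{entropy bound} $W$ is the infimum of $\W_{(x,t)}(\tau)$ over all $x\in M$, $t\le0$, and $\tau>0$. The flow has \emph{bounded entropy} if $W>-\infty$.
\end{Definition}

We use the following standard properties (see \cite{Per02}, \cite[Section 2.2]{HN14}, and, for noncompact flows, \cite{CTY11}):
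\begin{equation}\label{mono}
\W_{(x,t)}(\tau)\ \text{ is nonincreasing in }\tau,\qquad
\N_{(x,t)}(\tau)=\frac1\tau\int_0^\tau\W_{(x,t)}(\eta)\,d\eta .
\end{equation}

\begin{Definition}
The flow is \emph{weakly $\kappa$-noncollapsed} if $\Vol_tB_t(x,r)\ge\kappa r^n$ for all $x$, $t$, $r$ such that $|{\Rm}|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$. It is \emph{strongly $\kappa$-noncollapsed} if the same volume bound holds for all $x$, $t$, $r$ such that $R(\cdot,t)\le r^{-2}$ on $B_t(x,r)$.
\end{Definition}

Next, fix $p\in M$. For $s<0$, the \emph{reduced distance} based at $(p,0)$ is
\[
\ell(y,s)=\frac1{2\sqrt{|s|}}\inf_\gamma\int_s^0\sqrt{|\sigma|}\,\Big(R(\gamma(\sigma),\sigma)+|\dot\gamma(\sigma)|^2_{g(\sigma)}\Big)d\sigma ,
\]
where $\gamma:[s,0]\to M$ ranges over piecewise smooth paths from $y$ to $p$. Note that its second argument is the time, and not the backward time. The function $\ell$ is nonnegative and locally Lipschitz, and $\bar L(y,s):=4|s|\,\ell(y,s)$ satisfies Perelman's inequality
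\begin{equation}\label{Lbar}
\Box\bar L\ge-2n\qquad\text{on }M\times(-\infty,0)
\end{equation}
in the barrier sense. This means that, for each point and each $\varepsilon>0$, some smooth function touches $\bar L$ from above at that point and satisfies (\ref{Lbar}) there up to an error $\varepsilon$. See \cite[(7.15)]{Per02}, and \cite{Ye08} or \cite[Part I, Chapter 7]{RFTA} for details.

We can now state the theorem of Ma and Zhang, in the quantitative form that we shall prove.

\begin{Theorem}\label{main}
Let $(M^n,g(t))_{t\in(-\infty,0]}$ be as above. Assume that, for some $\Lambda\ge1$,
\begin{enumerate}[(1)]
\item $|{\Rm}|\le\Lambda R$ on $M\times(-\infty,0]$;
\item $\displaystyle|\nabla\ell|^2+R\le\frac{\Lambda\ell}{|s|}$ at each time $s<0$.
\end{enumerate}
Then weak noncollapsing, strong noncollapsing, and bounded entropy are all equivalent. More precisely:
\begin{enumerate}[(a)]
\item if the flow is weakly $\kappa$-noncollapsed, then $W\ge\log\kappa-n\log\Lambda-C(n)$;
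\item if $W>-\infty$, then the flow is strongly $\kappa$-noncollapsed with $\kappa=e^{W-C(n)}$.
\end{enumerate}
\end{Theorem}

\noindent\emph{Remarks}:
\begin{enumerate}
\item With $n$ and $\Lambda$ fixed, $\kappa$ and $W$ therefore control each other, whichever notion of noncollapsing is meant.
\item Assumption (2) is understood almost everywhere on each time slice. Its consequence $R\le\Lambda\ell/|s|$ holds everywhere, by continuity.
\item Ma and Zhang also identify $W$ with the entropy of an asymptotic shrinker. That is a separate statement, which we neither use nor reprove.
\end{enumerate}

The difficult implication is (a). The proof in \cite{MZ21} first blows the flow down to an asymptotic shrinker. It then derives Gaussian bounds for the kernel based at $(p,0)$, using the concentration inequality of Hein and Naber \cite{HN14}, to show that the entropy converges to that of the shrinker. Finally, it extends Bamler's gradient estimates \cite{Bam20} to noncompact flows in order to reach the other base points. Later, Chan, Ma, and Zhang \cite[Theorem 1.7]{CMZ21a} bounded the Nash entropy in terms of the geometry near a point where the reduced distance is at most $\frac n2$. This gives a bound at $(p,0)$ without a blow-down, but the bound must still be carried to the other base points.

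Our argument treats all base points at once. It consists of two inequalities, valid for any $(x,t)$ and all sufficiently negative $s$:
\[
K(x,t\,|\,y,s)\le\frac{C(n)\Lambda^n}{\kappa}\left(\frac{1+\ell(y,s)}{|s|}\right)^{\frac n2},
\qquad
\int_M\ell(\cdot,s)\,d\nu_{x,t;s}\le n .
\]
In both, $\ell$ is based at $(p,0)$, whatever $(x,t)$ may be. The first bound grows at spatial infinity instead of decaying, and this is why it is easy: it follows from a Harnack inequality and the fact that the kernel has mass one. The second comes from the maximum principle and shows that the growth is harmless. Integrating the logarithm of the first with the help of the second proves (a).

Several ingredients are taken from earlier work. The use of $\sqrt{|s|/\ell}$ as a curvature scale comes from \cite{Ye08} and \cite{MZ21}, and the latter also applies a mean value inequality at that scale. The Harnack inequality is due to Kuang and Q.~S.~Zhang \cite{KZ08}; see also Cao \cite{Cao08}. Our bound for the mean of $\ell$ adapts Perelman's proof that $\min\ell\le\frac n2$, and is closely related to the monotonicity of $\mathcal L$-distances along diffusions \cite{Top09,KP11}. What we add is the observation that this bound, applied to kernels with arbitrary base points, replaces both the Gaussian estimates and the change of base point. For (b) we claim no novelty. The weak form is \cite[Proposition 3.3]{Z1}, and the proof given here passes from the Nash entropy to a logarithmic Sobolev inequality, as in \cite{CMZ21a,CMZ21b}.

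The paper is organized as follows. Section 2 proves (a). Section 3 proves (b) and completes the proof of Theorem \ref{main}. Each section uses one classical inequality that is usually stated for closed manifolds; the appendix proves both in our setting.

\section{The entropy of a noncollapsed ancient solution}

This section is devoted to the following estimate.

\begin{Proposition}\label{forward}
Suppose that assumptions (1) and (2) hold and that the flow is weakly $\kappa$-noncollapsed. Then, for all $x\in M$, $t\le0$, and $\eta>0$,
\[
\W_{(x,t)}(\eta)\ge\log\kappa-n\log\Lambda-C(n).
\]
\end{Proposition}

We begin with the mean of the reduced distance. Neither (1) nor (2) is needed here.

\begin{Lemma}\label{mean}
For each $(x,t)\in M\times(-\infty,0]$ there is a constant $D<\infty$ such that
\[
\int_M\ell(\cdot,s)\,d\nu_{x,t;s}\le\frac n2+\frac D{|s|}\qquad\text{for all }s<t.
\]
\end{Lemma}

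\begin{proof}
Fix $s<t$. On $M\times[s,0]$ the curvature is bounded and the metrics are uniformly equivalent. Applying the Cauchy--Schwarz inequality to an arbitrary path, and testing with a $g(0)$-geodesic of constant speed, we find $\Gamma=\Gamma(s)$ such that
\begin{equation}\label{proper}
\Gamma^{-1}\dist_0^2(p,\cdot)\le\bar L(\cdot,\sigma)\le\Gamma\big(1+\dist_0^2(p,\cdot)\big)\qquad\text{for }\sigma\in[s,0).
\end{equation}
In particular, $\bar L(x,0):=\liminf_{\sigma\uparrow0}\bar L(x,\sigma)$ is finite.

Let $\psi$ be continuous and compactly supported, with $0\le\psi\le\bar L(\cdot,s)$. Then $h(z,\sigma)=\int_M\psi\,d\nu_{z,\sigma;s}$ is a bounded solution of $\Box h=0$ with $h(\cdot,s)=\psi$. For $\delta>0$ and $t'\in(s,0)$, consider
\[
F=\bar L-h+(2n+\delta)(\sigma-s)\qquad\text{on }M\times[s,t'].
\]
By (\ref{proper}), $F$ attains its minimum. By (\ref{Lbar}), $\Box F\ge\delta$ in the barrier sense, so the minimum is attained at time $s$, where $F\ge0$. Letting $\delta\to0$, and $t'\uparrow0$ if $t=0$, we get $h(x,t)\le\bar L(x,t)+2n(t-s)$. Now let $\psi$ increase to $\bar L(\cdot,s)$. This gives
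\[
4|s|\int_M\ell(\cdot,s)\,d\nu_{x,t;s}\le\bar L(x,t)+2n|s|,
\]
which is the claim with $D=\frac14\bar L(x,t)$.
\end{proof}

Assumptions (1) and (2) enter only through the next lemma.

\begin{Lemma}\label{scale}
Suppose that (1) and (2) hold. Let $y\in M$, $s<0$, and
\[
r^2=\frac{|s|}{5\Lambda^2\big(1+\ell(y,s)\big)}.
\]
Then $|{\Rm}|\le r^{-2}$ on $B_s(y,r)\times[s-r^2,s]$.
\end{Lemma}

\begin{proof}
Put $m=1+\ell(y,s)$, and note that $\Lambda r^2\le|s|$. Let $z\in B_s(y,r)$. By (2), the function $\sqrt{1+\ell(\cdot,s)}$ is Lipschitz with constant $\frac12\sqrt{\Lambda/|s|}$. Hence
\[
\ell(z,s)\le\big(\sqrt m+\tfrac12\big)^2\le\tfrac94m.
\]
Let $m_z$ be the maximum of $\ell(z,\cdot)$ on $[s-r^2,s]$. Any path from $(z,s)$ to $(p,0)$ can be prolonged to an earlier time $s'\in[s-r^2,s]$ by resting at $z$. The definition of $\ell$ and (2) therefore give
\[
\ell(z,s')\le\ell(z,s)+\frac12\int_{s'}^sR(z,\sigma)\,d\sigma\le\frac94m+\frac{\Lambda r^2}{2|s|}\,m_z\le\frac94m+\frac12m_z .
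\]
Thus $m_z\le\frac92m$. By (1) and (2), $|{\Rm}|\le\Lambda^2m_z/|s|\le r^{-2}$ on $\{z\}\times[s-r^2,s]$.
\end{proof}

To turn a curvature bound into a bound for the kernel, we use the following Harnack inequality. It is proved in the appendix.

\begin{Lemma}[Kuang--Zhang \cite{KZ08}]\label{harnack}
For $x\in M$, $s'<s<t\le0$, and any smooth path $\gamma:[s',s]\to M$,
\[
K(x,t\,|\,\gamma(s),s)\le\left(\frac{t-s'}{t-s}\right)^n\exp\left(\frac12\int_{s'}^s\big(R+|\dot\gamma|^2_{g(\sigma)}\big)d\sigma\right)K(x,t\,|\,\gamma(s'),s').
\]
\end{Lemma}

\begin{Lemma}\label{pointwise}
Let $B=B_s(y,r)$, where $r^2\le t-s$. If $|{\Rm}|\le r^{-2}$ on $B\times[s-r^2,s]$, then
\[
K(x,t\,|\,y,s)\le\frac{C(n)}{\Vol_sB}\qquad\text{for all }x\in M.
\]
\end{Lemma}

\begin{proof}
Put $s'=s-r^2$. Since $R\ge0$, we have $\Vol_{s'}B\ge\Vol_sB$. Since the kernel has mass one, some $z\in B$ satisfies $K(x,t\,|\,z,s')\le1/\Vol_sB$. Let $\gamma:[s',s]\to B$ be a minimizing $g(s)$-geodesic from $z$ to $y$. Its $g(s)$-speed is at most $r^{-1}$. On $B\times[s',s]$ we have $R\le n^2r^{-2}$ and $g(\sigma)\le e^{2n}g(s)$, so the integral in Lemma \ref{harnack} is at most $n^2+e^{2n}$. As $t-s'\le2(t-s)$, that lemma gives the claim.
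\end{proof}

\begin{proof}[Proof of Proposition \ref{forward}]
Choose $s$ so negative that $\tau:=t-s$ satisfies $\tau\ge\eta$ and $\tau\ge|s|/2$, and that
\begin{equation}\label{meann}
\int_M\ell(\cdot,s)\,d\nu_{x,t;s}\le n .
\end{equation}
This is possible by Lemma \ref{mean}. Given $y\in M$, let $r$ be the scale in Lemma \ref{scale}. Then $r^2\le\tau\le|s|$, and noncollapsing gives $\Vol_sB_s(y,r)\ge\kappa r^n$. By Lemma \ref{pointwise},
\[
e^{-f(y)}=(4\pi\tau)^{\frac n2}K(x,t\,|\,y,s)\le\frac{C(n)\,|s|^{\frac n2}}{\kappa r^n}\le\frac{C(n)\Lambda^n}{\kappa}\big(1+\ell(y,s)\big)^{\frac n2}.
\]
Since $\log(1+\ell)\le\ell$, it follows that
\[
f\ge\log\kappa-n\log\Lambda-C(n)-\tfrac n2\,\ell(\cdot,s)\qquad\text{on }M.
\]
Using (\ref{mono}), then $R\ge0$, and then (\ref{meann}), we conclude that
\[
\W_{(x,t)}(\eta)\ge\W_{(x,t)}(\tau)\ge\int_Mf\,d\nu_{x,t;s}-n\ge\log\kappa-n\log\Lambda-C(n).\qedhere
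\]
\end{proof}

\section{Noncollapsing from bounded entropy}

We turn to the converse, for which (1) and (2) are not needed.

\begin{Proposition}\label{converse}
If $W>-\infty$, then the flow is strongly $\kappa$-noncollapsed with $\kappa=\frac12\exp(W-2^{n+5}-1)$.
\end{Proposition}

Fix $t\le0$. For $\rho>0$ and a compactly supported Lipschitz function $\phi$ with $\int_M\phi^2dg_t=1$, put
\[
E_\rho(\phi)=\int_M\Big(\rho^2\big(4|\nabla\phi|^2+R\phi^2\big)-\phi^2\log\phi^2\Big)dg_t .
\]
The next lemma is Perelman's monotonicity formula between the scales $\rho^2$ and $2\rho^2$, with a nonnegative term discarded. It is also proved in the appendix.

\begin{Lemma}[Perelman \cite{Per02}]\label{perelman}
Let $\phi$ as above be smooth, let $s=t-\rho^2$, and let $u=\int_MK(x,t\,|\,\cdot,s)\,\phi^2(x)\,dg_t(x)$. Then $u$ is a bounded positive probability density on $(M,g(s))$, and
\[
-\int_Mu\log u\,dg_s\le E_\rho(\phi)+\frac n2\log2 .
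\]
\end{Lemma}

\begin{Lemma}\label{logsob}
If $W>-\infty$, then $E_\rho(\phi)\ge W+n\log\rho$ for all $\rho$ and $\phi$ as above.
\end{Lemma}

\begin{proof}
By approximation we may assume that $\phi$ is smooth. Let $s$ and $u$ be as in Lemma \ref{perelman}, and write $K_x=K(x,t\,|\,\cdot,s)$. We have $K_x\log(K_x/u)\ge K_x-u$, and the right side has integral zero. Moreover, $\N_{(x,t)}(\rho^2)\ge W$ by (\ref{mono}). Therefore
\[
-\int_MK_x\log u\,dg_s\ge-\int_MK_x\log K_x\,dg_s\ge W+\frac n2+\frac n2\log(4\pi\rho^2).
\]
Integrate this in $x$ against $\phi^2dg_t$. Tonelli's theorem applies because $-\log u$ is bounded below, and the left side becomes $-\int_Mu\log u\,dg_s$. Lemma \ref{perelman} now gives $E_\rho(\phi)\ge W+\frac n2\log(2\pi e\rho^2)\ge W+n\log\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
This is Perelman's test function argument; compare \cite[Section 2.2]{HN14}. Suppose that $R(\cdot,t)\le r^{-2}$ on $B_t(x,r)$. Put
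\[
V(\rho)=\Vol_tB_t(x,\rho),\qquad m=\inf_{0<\rho\le r}\rho^{-n}V(\rho)>0,
\]
and choose $\rho\in(0,r]$ with $V(\rho)\le2m\rho^n$. Then $V(\rho)\le2^{n+1}V(\rho/2)$.

Let $\phi=a\big(\rho-\dist_t(x,\cdot)\big)_+$, with $a>0$ chosen so that $\int_M\phi^2dg_t=1$. Since $\phi\ge a\rho/2$ on $B_t(x,\rho/2)$, we have $a^2\rho^2V(\rho/2)\le4$. Hence
\[
4\rho^2\int_M|\nabla\phi|^2dg_t\le4a^2\rho^2V(\rho)\le2^{n+5},\qquad\rho^2\int_MR\phi^2dg_t\le1 .
\]
Jensen's inequality gives $-\int_M\phi^2\log\phi^2\,dg_t\le\log V(\rho)$. By Lemma \ref{logsob},
\[
W\le2^{n+5}+1+\log\big(\rho^{-n}V(\rho)\big)\le2^{n+5}+1+\log(2m).
\]
As $V(r)\ge mr^n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (a) and (b) are Propositions \ref{forward} and \ref{converse}. If $|{\Rm}|\le r^{-2}$ on a ball of radius $r$, then $R\le(r/n)^{-2}$ on the concentric ball of radius $r/n$. So a strongly $\kappa$-noncollapsed flow is weakly $n^{-n}\kappa$-noncollapsed, and this closes the circle of implications.
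\end{proof}

\appendix

\section{Two classical inequalities on noncompact manifolds}

Lemmas \ref{harnack} and \ref{perelman} follow from a single identity of Perelman. We add a small constant to the data, so that the maximum principle is applied only to bounded functions.

Fix $t\le0$. We work on a compact time interval ending at $t$, with time variable $\sigma$, and put $\tau=t-\sigma$. By Shi's estimates, all derivatives of the curvature are bounded on this interval. For a bounded continuous function $b$ on $M$, let
\[
Pb(y,\sigma)=\int_MK(x,t\,|\,y,\sigma)\,b(x)\,dg_t(x).
\]
We use the following facts of linear theory \cite[Part II, Chapter 12, and Part III]{RFTA}.
\begin{enumerate}[(i)]
\item $Pb$ is the bounded solution of $\Box^*(Pb)=0$ with value $b$ at time $t$. If $b$ is smooth and is constant outside a compact set, then $Pb$ is smooth up to time $t$, with bounded gradient and Hessian. (The local parabolic estimates are applied after pulling back by the exponential map, so no injectivity radius bound is needed.)
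\item A bounded smooth function $Q$ with $\Box^*Q\le0$ satisfies $Q\le P\big(Q(\cdot,t)\big)$.
\end{enumerate}
In particular, $e^{-\tau\sup R}\le P1\le1$. By Fubini's theorem, $P$ preserves the integral of integrable data.

Let $\phi\in C_c^\infty(M)$ with $\int_M\phi^2dg_t=1$, and let $u=P(\phi^2)$. Then $u$ is bounded, has mass one, and is positive for $\tau>0$. For $\varepsilon>0$, put
\[
w=u+\varepsilon P1,\qquad v=-2\Delta w+\frac{|\nabla w|^2}w+Rw,\qquad A=\Ric-\nabla^2\log w .
\]
The function $w$ lies between two positive constants, so $v$ is bounded by (i). Perelman's identity (see \cite[Proposition 9.1]{Per02}, or the proof of \cite[Theorem 2.1]{KZ08} for this form) is the pointwise formula
\[
\Box^*v=-2|A|^2w .
\]
Direct computation also gives
\[
\Box^*(-w\log w)=\frac{|\nabla w|^2}w+Rw=2w\tr A-v .
\]
In particular $v\le2w\tr A$, since $R\ge0$. For $\rho>0$ and $\theta=\rho^2+\tau$, these formulas yield
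\begin{align}
\Box^*\big(\tau^2v-2n\tau w\big)&\le-2|\tau A-g|^2w\le0,\label{Q1}\\
\Box^*\Big(\theta v-w\log w-\frac n2\,w\log\frac{\theta}{\rho^2}\Big)&=-2\theta\Big|A-\frac g{2\theta}\Big|^2w\le0.\label{Q2}
\end{align}

\begin{proof}[Proof of Lemma \ref{harnack}]
The function in (\ref{Q1}) vanishes at time $t$, so (ii) gives $v\le2nw/\tau$. Since $\Box^*w=0$, this reads
\[
2\partial_\sigma\log w+|\nabla\log w|^2\le R+\frac{2n}\tau .
\]
Consequently,
\[
\frac d{d\sigma}\log w(\gamma(\sigma),\sigma)\le\frac12\big(R+|\dot\gamma|^2\big)+\frac n{t-\sigma}.
\]
Integration over $[s',s]$ gives the desired inequality for $w$. Let $\varepsilon\to0$, and then let the support of $\phi$ shrink to $x$, so that $u\to K(x,t\,|\,\cdot,\cdot)$ pointwise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{perelman}]
At time $t$ we have $w=\phi^2+\varepsilon$ and $|\nabla w|^2/w\le4|\nabla\phi|^2$. So at that time the function in (\ref{Q2}) is at most $q+o(1)$, uniformly as $\varepsilon\to0$, where
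\[
q=\rho^2\big(-2\Delta(\phi^2)+4|\nabla\phi|^2+R\phi^2\big)-\phi^2\log\phi^2 .
\]
The function $q$ is continuous and compactly supported, and $\int_Mq\,dg_t=E_\rho(\phi)$. Apply (ii), let $\varepsilon\to0$, and discard the term $Ru\ge0$. At time $s=t-\rho^2$ we obtain
\begin{equation}\label{ptw}
2\rho^2\Big(-2\Delta u+\frac{|\nabla u|^2}u\Big)-u\log u\le Pq+\frac n2\,u\log2 .
\end{equation}
Let $\chi_j=\min\big\{1,(2-\dist_s(p,\cdot)/j)_+\big\}$. Integrating by parts and completing the square,
\[
\int_M\chi_j^2\Big(-2\Delta u+\frac{|\nabla u|^2}u\Big)dg_s\ge-4\int_M|\nabla\chi_j|^2u\,dg_s\ge-\frac4{j^2}.
\]
Multiply (\ref{ptw}) by $\chi_j^2$, integrate, and let $j\to\infty$. Fatou's lemma applies on the left, since $-u\log u\ge-u\log(\sup u)$. The right side converges to $E_\rho(\phi)+\frac n2\log2$.
\end{proof}

\begin{thebibliography}{CMZ21b}

\bibitem[Bam20]{Bam20} R.~H.~Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

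\bibitem[Cao08]{Cao08} X.~Cao, \emph{Differential Harnack estimates for backward heat equations with potentials under the Ricci flow}, J. Funct. Anal. 255 (2008); arXiv:0805.3381.

\bibitem[CMZ21a]{CMZ21a} P.-Y.~Chan, Z.~Ma, and Y.~Zhang, \emph{Ancient Ricci flows with asymptotic solitons}, arXiv:2106.06904.

\bibitem[CMZ21b]{CMZ21b} P.-Y.~Chan, Z.~Ma, and Y.~Zhang, \emph{A local Sobolev inequality on Ricci flow and its applications}, arXiv:2111.05517.

\bibitem[CTY11]{CTY11} A.~Chau, L.-F.~Tam, and C.~Yu, \emph{Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011).

\bibitem[Ch+]{RFTA} B.~Chow et al., \emph{The Ricci flow: techniques and applications}, Parts I--III, Math. Surveys Monogr. 135, 144, 163, Amer. Math. Soc., 2007--2010.

\bibitem[HN14]{HN14} H.-J.~Hein and A.~Naber, \emph{New logarithmic Sobolev inequalities and an $\varepsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014); arXiv:1205.0380.

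\bibitem[KZ08]{KZ08} S.~Kuang and Q.~S.~Zhang, \emph{A gradient estimate for all positive solutions of the conjugate heat equation under Ricci flow}, J. Funct. Anal. 255 (2008); arXiv:math/0611298.

\bibitem[KP11]{KP11} K.~Kuwada and R.~Philipowski, \emph{Coupling of Brownian motions and Perelman's $\mathcal L$-functional}, J. Funct. Anal. 260 (2011); arXiv:1007.1400.

\bibitem[MZ21]{MZ21} Z.~Ma and Y.~Zhang, \emph{Perelman's entropy on ancient Ricci flows}, arXiv:2101.01233.

\bibitem[Per02]{Per02} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Top09]{Top09} P.~Topping, \emph{$\mathcal L$-optimal transportation for Ricci flow}, J. Reine Angew. Math. 636 (2009).

\bibitem[Ye08]{Ye08} R.~Ye, \emph{On the $l$-function and the reduced volume of Perelman I}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Zh17]{Z1} Y.~Zhang, \emph{Entropy, noncollapsing, and a gap theorem for ancient solutions to the Ricci flow}, arXiv:1702.05118.

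\bibitem[Zh20]{Z2} Y.~Zhang, \emph{On the equivalence between noncollapsing and bounded entropy for ancient solutions to the Ricci flow}, J. Reine Angew. Math. 762 (2020), 35--51.

\end{thebibliography}

\end{document}
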